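\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\hY}{\widehat Y}
\newcommand{\Pol}{\mathrm{Pol}}

\title{Super-$A$-polynomial for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

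\begin{document}

\begin{abstract}
We determine the super-$A$-polynomial of every torus knot. The symmetrically colored
DAHA superpolynomials of the $(r,s)$ torus knot satisfy a recurrence whose minimal order
is the rational Catalan number $\frac1{r+s}\binom{r+s}{r}$. Its classical limit is an
irreducible curve, which we describe by explicit equations for an $r\times r$ companion
matrix. In the unrefined limit this curve becomes the augmentation curve of knot contact
homology, with no extra factors, and at trivial meridian it recovers the uncolored
superpolynomial at $q=1$. This proves the recurrence conjecture of Fuji, Gukov, and
Su{\l}kowski and these two predicted specializations for all torus knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The superpolynomials of a torus knot deform its colored HOMFLY-PT polynomials by one more
parameter. They were constructed in refined Chern--Simons theory~\cite{AS} and by means of
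the double affine Hecke algebra (DAHA)~\cite{Ch13}. The two constructions
agree~\cite{GN}. Fuji, Gukov, and Su{\l}kowski~\cite{FGS} conjectured that the dependence
of superpolynomials on a symmetric color is governed by a plane curve, the
\emph{super-$A$-polynomial}, which deforms the augmentation polynomial of knot contact
homology~\cite{Ng}.

Among torus knots, this curve was computed for the $(2,2p+1)$ series in~\cite{FGS} and for
the $(3,4)$ knot in~\cite{GNSSS}, starting from explicit $q$-hypergeometric sums. For
general $(r,s)$, to our knowledge, only the unrefined case has been solved. There Hock and
Shadrin~\cite{HS} found the curve and its quantization, identified it with the augmentation
curve, and proved the degree formulas conjectured in~\cite{JKS}. The purpose of this paper
is to solve the refined problem for all $(r,s)$. We first define the objects involved.

\subsection{Colored superpolynomials}
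Fix coprime integers $r,s\geq1$ and put
\begin{equation}
 d=\binom{r+s}{r},\qquad \nu=\frac{d}{r+s},\qquad \tau=t^{(r-1)/2},\qquad
 K=\C(a,q^{1/2r},t^{1/2}).
\end{equation}
Let $\Lambda$ be the ring of symmetric functions over $K$. The $SL_2(\Z)$-action on the
spherical DAHA turns multiplication by the power sum $p_l$ into an operator $P_{l(r,s)}$ on
$\Lambda$ of degree $lr$, see Section~\ref{sec:hall}. Define
\begin{equation}\label{eq:E}
 E(X)=\sum_{k\geq0}E_kX^k
 =\exp\Big(\sum_{l\geq1}\frac{1-t^l}{1-q^l}\,P_{l(r,s)}\frac{X^l}{l}\Big)\cdot1 .
\end{equation}
Let $\varepsilon\colon\Lambda\to K$ be the homomorphism $p_l\mapsto(1-a^l)/(1-t^l)$. The
unreduced and reduced \emph{$S^k$-colored superpolynomials} of the $(r,s)$ torus knot, and
its \emph{wave function}, are
\begin{equation}
 \overline{\cP}_k=\varepsilon(E_k),\qquad
 \cP_k=\frac{(q;q)_k}{(a;q)_k}\,\overline{\cP}_k,\qquad
 \psi(X)=\sum_{k\geq0}\overline{\cP}_kX^k .
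\end{equation}
Up to a monomial framing factor, $\cP_k$ is the superpolynomial of~\cite{AS,Ch13,GN}. The
conventions in the literature differ by rescalings of $X$ by signed monomials in $q^{1/2}$
and $t^{1/2}$. We fix this scale in Proposition~\ref{prop:c}. The unrefined case is $t=q$.

\subsection{Recurrences and their classical limits}
Let $\hY f(X)=f(qX)$. On the coefficients of $\psi$, the operator $\hY$ acts by $q^k$, and
$X$ shifts $k$. The \emph{classical limit} of a recurrence
\begin{equation}\label{eq:rec}
 \overline{\cP}_{k-n}+\sum_{j=0}^{n-1}f_j(q^k)\,\overline{\cP}_{k-j}=0
 \qquad(k\gg0),\qquad f_j\in K(Y),
\end{equation}
is $X^n+\sum_jf_j(Y)X^j$ evaluated at $q=1$, with $a$ and $t$ fixed. The classical limit of
a difference equation $\hY^n\psi+\sum_{j<n}g_j(X)\hY^j\psi=0$ is defined in the same way.
To pass to the reduced polynomials $\cP_k$, one substitutes
\begin{equation}\label{eq:lambda}
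 X=\frac{1-Y}{(1-aY)\lambda},
\end{equation}
where $\lambda$ is the symbol of the shift $\cP_k\mapsto\cP_{k+1}$.

Conjecture~2 of~\cite{FGS} asserts that a recurrence exists and that its classical limit is
the super-$A$-polynomial. It is further predicted there that this polynomial contains the
augmentation polynomial in the unrefined limit, in line with~\cite{AV}, and that at $Y=1$
it reduces to a power of $\lambda$ times a linear factor given by $\cP_1|_{q=1}$.

\subsection{Refined augmentation equations}
Define words $\sM,\sL$ in two letters $x,y$ by the Euclidean algorithm:
\begin{equation}\label{eq:words}
 (\sM,\sL)_{1,0}=(x,y),\qquad (\sM,\sL)_{r,s+r}=(\sM,\sL\sM)_{r,s},\qquad
 (\sM,\sL)_{r+s,s}=(\sM\sL,\sL)_{r,s}\quad(s\geq1).
\end{equation}
The letter $x$ occurs $r$ times in $\sM$ and $s$ times in $\sL$. Let $\mathbf M,\mathbf L$
be the $r\times r$ matrices obtained from $\sM,\sL$ by the substitution
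\begin{equation}\label{eq:matrices}
 x\mapsto\begin{pmatrix}
 0&\cdots&0&Y^{-1}\\ 1&&&b_1\\ &\ddots&&\vdots\\ &&1&b_{r-1}\end{pmatrix},
 \qquad y\mapsto\tau\operatorname{diag}(1,t^{-1},\dots,t^{1-r}).
\end{equation}
With $\kappa^r=X$, the \emph{refined augmentation equations} are the $r$ equations
\begin{equation}\label{eq:aug}
 (1,0,\dots,0)\,\big((\tau\mathbf M-1)\mathbf L-\kappa(\tau\mathbf M-a)\big)=0 .
\end{equation}
Let $\cR$ be the quotient of $\C(a,t^{1/2})[\kappa^{\pm1},Y^{\pm1},b_1,\dots,b_{r-1}]$ by
these equations.

\subsection{What is proved here}

\begin{theorem}\label{thm:main}
The ring $\cR$ is free of rank $d$ over $\C(a,t^{1/2})[\kappa^{\pm1}]$. Let $\chi$ be the
characteristic polynomial of multiplication by $Y$ on $\cR$, and put $F=X^\nu\chi(Y)$.
\begin{enumerate}
\item $F$ is an irreducible polynomial in $X,Y$, of degree $\nu$ in $X$ and $d$ in $Y$.
\item The minimal recurrence~\eqref{eq:rec} has order $\nu$. Its coefficients are regular
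at $q=1$, and its classical limit is $F$ up to a factor depending only on $Y$.
\item The minimal difference equation for $\psi$ has order $d$. Its coefficients are regular
at $q=1$, and its classical limit is $X^{-\nu}F$.
\item $F$ is regular at $t=1$, and $F|_{t=1}$ is the augmentation polynomial of the $(r,s)$
torus knot, in the variables of Theorem~\ref{thm:HS}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:one}
The coefficientwise limit $Y(X)=\lim_{q\to1}\psi(qX)/\psi(X)$ exists and satisfies
$F(X,Y(X))=0$. Substitute~\eqref{eq:lambda} into $\lambda^\nu F/(1-Y)$. The value of the
result at $Y=1$ is a nonzero constant times $\lambda^{\nu-1}(\lambda-\cP_1|_{q=1})$.
\end{corollary}

\begin{remark}
We work throughout with the DAHA definition of the superpolynomials and make no claim about
their identification with colored Khovanov--Rozansky homology. The first assertion of
Corollary~\ref{cor:one} is a formal version of Conjecture~1 of~\cite{FGS}. The analytic
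large color asymptotics in that conjecture are not addressed.
\end{remark}

In Section~\ref{sec:reduction} we reduce the problem, for all colors and all $a$ at once, to
one irreducible module over the DAHA of $GL_r$. In Section~\ref{sec:quantum} we show that a
space of coinvariants of this module is free of rank $d$ near $q=t=1$, and we extract both
minimal equations from it. At the point $q=t=1$ this space is an exterior power of the kind
used in~\cite{HS}, and we rely on the irreducibility theorem proved there. In
Section~\ref{sec:classical} we set $q=1$ and obtain Equation~\eqref{eq:aug}. It deforms the
companion matrix form of the augmentation equations found in~\cite[Section~3]{HS}. The
description of the DAHA at $q=1$ by a pair of matrices whose commutator is a scalar multiple
of a pseudo-reflection is well known~\cite{Ob}.

\section{Reduction to $r$ variables}\label{sec:reduction}

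\subsection{Double affine Hecke algebra}
We recall standard facts from~\cite{Ch05,SV11,GN}. The algebra $\sH_N$ acts faithfully on
$\Pol_N=K[x_1^{\pm1},\dots,x_N^{\pm1}]$. It is generated by the $x_i^{\pm1}$, by
$\omega^{\pm1}$, and by $\sigma_1,\dots,\sigma_{N-1}$, where
\begin{equation}
 \sigma_i=t^{1/2}s_i+\frac{t^{1/2}-t^{-1/2}}{x_i/x_{i+1}-1}(s_i-1),\qquad
 \omega f=f(qx_N,x_1,\dots,x_{N-1}).
\end{equation}
The elements $y_i=\sigma_i\cdots\sigma_{N-1}\,\omega\,\sigma_1^{-1}\cdots\sigma_{i-1}^{-1}$
commute with each other, and $y_1\cdots y_N=\omega^N=q^{\deg}$. Write $x=x_1$ and $y=y_1$.
They commute with $\sigma_2,\dots,\sigma_{N-1}$, generate $\sH_N$ together with the
$\sigma_i$ and inverses, and satisfy
\begin{equation}\label{eq:comm}
 yx=qJxy,\qquad J=\sigma_1\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_1 .
\end{equation}
The algebra is bigraded, with $x$ of bidegree $(1,0)$ and $y$ of bidegree $(0,1)$. Let $e$
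be the symmetrizer, so that $\sigma_ie=e\sigma_i=t^{1/2}e$, and let $e'$ be the symmetrizer
for $\sigma_2,\dots,\sigma_{N-1}$.

There are automorphisms $\tau_1,\tau_2$ and an anti-involution $*$, fixing all $\sigma_i$,
with
\begin{equation}
 \tau_1\colon(x,y)\mapsto(xy,y),\qquad \tau_2\colon(x,y)\mapsto(x,yx),\qquad x^*=y^{-1}.
\end{equation}
Conjugation by $*$ exchanges $\tau_1$ and $\tau_2$. Let $\Gamma$ be the group they generate.
For $x_{[k]}=x_1\cdots x_k$ and $y_{[k]}=y_1\cdots y_k$ we have
\begin{equation}\label{eq:minuscule}
 \tau_1\colon(x_{[k]},y_{[k]})\mapsto(x_{[k]}y_{[k]},y_{[k]}),\qquad
 \tau_2\colon(x_{[k]},y_{[k]})\mapsto(x_{[k]},y_{[k]}x_{[k]}).
\end{equation}
Indeed, $y_{[k]}$ is a word in the $\sigma_i$ times $\omega^k$, and $\tau_2(\omega)=\omega x$.
This gives the second formula, and $*$ gives the first.

For a primitive $\gamma\in\Z^2$ put $P^N_{l\gamma}=g(p_l(x_1,\dots,x_N))e$, where
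$g\in\Gamma$ is any element such that $g(x)$ has bidegree $\gamma$. Starting from
$p_l(y_1^{\pm1},\dots,y_N^{\pm1})$ instead gives the same elements up to powers of $q^l$.

\subsection{Elliptic Hall algebra}\label{sec:hall}
Write $A_l\doteq B_l$ if $A_l=C^lB_l$ for all $l\geq1$, where $C$ is a signed monomial in
$q^{1/2},t^{1/2}$. Every sign $\pm$ below is independent of $l$.

\begin{theorem}[\cite{BS}, \cite{SV11}, {\cite[Sections~1 and~4.7]{SV13}}]\label{thm:hall}
The elliptic Hall algebra acts on $\Lambda$ by operators $u_{(n,m)}$ of degree $n$. For a
primitive $\gamma=(n,m)$ with $n>0$ the following hold.
\begin{enumerate}
\item[(a)] The operators $P_{l\gamma}\doteq(1-q^l)u_{l\gamma}$ commute and descend to
symmetric polynomials in $N$ variables, where $P_{l\gamma}\doteq P^N_{l\gamma}$.
\item[(b)] $[u_{-l\gamma},u_{l'\gamma}]=0$ for $l\neq l'$, and
\[
 [u_{-l\gamma},u_{l\gamma}]\doteq
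 \pm\frac{l\,(1-(t/q)^{ln})}{(1-q^l)(1-t^l)(1-(t/q)^l)} .
\]
\item[(c)] If $\det(v,\gamma)=1$, there are nonzero multiples $U_j$ of $u_{v+j\gamma}$,
$j\in\Z$, such that $[u_{l\gamma},U_j]=\pm U_{j+l}$, with a sign independent of $j$.
\item[(d)] The adjoint with respect to the Macdonald scalar product satisfies
$u_{l(n,m)}^\dagger\doteq u_{l(-n,m)}$.
\item[(e)] The automorphism $\varpi\colon p_l\mapsto\frac{1-q^l}{1-t^{-l}}p_l$ of $\Lambda$
intertwines $u_{l\gamma}$, up to $\doteq$, with the same operator for the parameters
$(t^{-1},q^{-1})$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are defining relations, with the central factors absorbed into the $U_j$.
Parts (d) and (e) come from two symmetries of the defining relations: the anti-automorphism
$u_{(n,m)}\mapsto u_{(-n,m)}$ and the exchange of $q$ and $t^{-1}$. It suffices to check them
on the generators $u_{(\pm1,0)}$, which are multiples of $p_1$ and $\partial/\partial p_1$,
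and $u_{(0,l)}$, which are diagonal in the basis of Macdonald polynomials $P_\lambda$. Here
one uses that $\varpi P_\lambda(q,t)$ is a multiple of $P_{\lambda'}(t^{-1},q^{-1})$,
see~\cite[VI.5]{Mac95}.

\begin{lemma}\label{lem:rows}
Each $E_k$ is a linear combination of Macdonald polynomials with at most $r$ rows.
\end{lemma}

\begin{proof}
Apply $\varpi$ and restrict to $N\geq rk$ variables. Since $1-t^l=-t^l(1-t^{-l})$, parts (a)
and (e) turn the exponential in~\eqref{eq:E} into $g\big(\prod_i(1-CXx_i)\big)$ for the dual
parameters. We may take for $g$ a product of $\tau_1$'s and $\tau_2$'s with $g(x)$ of
bidegree $(r,s)$. The $k$-th elementary symmetric polynomial times $e$ is a multiple of
$e\,x_{[k]}e$. Hence $\varpi E_k$ is a multiple of $e\,g(x_{[k]})\cdot1$.

By~\eqref{eq:minuscule}, $g(x_{[k]})$ is a word in $x_{[k]}$ and $y_{[k]}$ in which $x_{[k]}$
occurs $r$ times. The operators $\sigma_i^{\pm1}$ and $\omega$ preserve the span of the
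monomials with all exponents in $[0,j]$. Thus $\varpi E_k$ has degree at most $r$ in each
variable. By triangularity it involves only Macdonald polynomials with at most $r$ columns,
and $\varpi$ transposes the diagrams.
\end{proof}

\subsection{The functional attached to the knot}
From now on $N=r$, $\sH=\sH_r$, and $\Pol=\Pol_r$. By~\eqref{eq:words} there is $g\in\Gamma$
with $g(x)=\sM$ and $g(y)=\sL$. Let $(r,\alpha)$ and $(s,\beta)$ be their bidegrees, so that
$r\beta-s\alpha=1$. The anti-automorphism $\theta=*\circ g^{-1}$ satisfies
\begin{equation}\label{eq:theta}
 \theta(\sM)=y^{-1},\qquad\theta(\sL)=x^{-1},\qquad\theta(\sigma_i)=\sigma_i .
\end{equation}
It belongs to $\Gamma\circ*$. The bidegrees of $\theta(x)$ and $\theta(y)$ are
$(\alpha,-\beta)$ and $(-r,s)$. We make the full dual $\Pol^*$ a left $\sH$-module by
$h\cdot c=c\circ\theta(h)$. Put
\begin{equation}
 \mu=(\mu_0,\dots,\mu_{r-1}),\qquad\mu_j=\tau(q/t)^j .
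\end{equation}

By Lemma~\ref{lem:rows}, the functional $c(f)=\sum_k\langle E_k,f\rangle_{q,t}$ on $\Lambda$
descends to symmetric polynomials in $r$ variables, and $c(1)=1$.

\begin{proposition}\label{prop:c}
After a rescaling of $X$ in~\eqref{eq:E} by a signed monomial, which we fix from now on,
$c$ extends to an element of $\Pol^*$ such that
\begin{enumerate}
\item[(i)] $\sigma_i\cdot c=t^{1/2}c$ for all $i$;
\item[(ii)] $f(y_1,\dots,y_r)\cdot c=f(\mu)c$ for every symmetric Laurent polynomial $f$;
\item[(iii)] the vectors $exy^j\cdot c$, $j\ll0$, span a space of dimension at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=(r,s)$. We first work on symmetric polynomials. We have
$\theta(p_l(y_1^{-1},\dots,y_r^{-1}))e=P^r_{l(r,-s)}$. By (a) and (d), composing $c$ with
this operator amounts, up to $\doteq$, to applying $(1-q^l)u_{-l\gamma}$ to $E$. By (b),
\[
 (1-q^l)u_{-l\gamma}E(X)\doteq\pm X^l\sum_{j=0}^{r-1}(t/q)^{lj}\,E(X).
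\]
After a rescaling of $X$, the eigenvalue of $p_l(y_1^{-1},\dots,y_r^{-1})$ on $c$ is
therefore $\pm\sum_j\mu_j^{-l}$. These eigenvalues are the power sums of $r$ numbers, so the
sign is $+$. This proves (ii) for polynomials in the $y_i^{-1}$.

Take $v=(-\alpha,-\beta)$ in (c). Denote the exponential in~\eqref{eq:E} by $O$, and the
shift $U_j\mapsto U_{j+1}$ by $S$. Then
\[
 OU_jO^{-1}=\exp\Big(\pm\sum_{l\geq1}\frac{1-t^l}{l}(CXS)^l\Big)U_j
 =\Big(\frac{1-tCXS}{1-CXS}\Big)^{\pm1}U_j .
\]
Hence $O(U_j-C_1XU_{j+1})=(U_j-C_2XU_{j+1})O$, where $\{C_1,C_2\}=\{C,tC\}$. For $j\ll0$ the
operators $U_j$ and $U_{j+1}$ have negative degree and annihilate $1$. So
$U_jE(X)=C_2XU_{j+1}E(X)$. Since $xy^j=\tau_1^j(x)$, the element $\theta(exy^je)$ is a
multiple of $P^r_{(\alpha-jr,\,js-\beta)}$, whose adjoint on $\Lambda$ is a multiple of
$U_j$. This proves (iii).

It remains to extend $c$. By~\eqref{eq:minuscule}, the element
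$\Xi=\theta(y_{[r]}^{-1})$ is a power of $q$ times $x_{[r]}^ry_{[r]}^{-s}$. By (ii),
$c\circ\Xi=\xi c$ with $\xi=\prod_j\mu_j^{-1}=q^{-r(r-1)/2}$. For $f\in\Pol$ set
$c(f)=\xi^{-n}c(\Xi^nef)$ with $n\gg0$. Now (i) holds. The element $\Xi$ commutes with the
$\sigma_i$ and $\theta(y_i)$, and it commutes with $\theta(x)$ up to a scalar. So (ii) and
(iii) persist.
\end{proof}

\subsection{The module generated by the functional}
Let $\sS=K[z_1^{\pm1},\dots,z_r^{\pm1}]$ be the sign version of the polynomial
representation: replace $x_i$ by $z_i$, $t^{1/2}$ by $-t^{-1/2}$, and $\omega$ by
$(-1)^{r-1}\omega$. It is an irreducible $\sH$-module, since the parameters are
generic~\cite{Ch05}. Its spherical vectors are the $t$-antisymmetric
polynomials~\cite[Chapter~5]{Mac03}:
\begin{equation}\label{eq:delta}
 e\sS=\delta\cdot K[z_1^{\pm1},\dots,z_r^{\pm1}]^{S_r},\qquad
 \delta=\prod_{i<j}(z_i-tz_j),
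\end{equation}
and likewise for ordinary polynomials. The spherical polynomials of degree $\deg\delta$ form
a line, and so do those of degree $\deg\delta+1$. So $\delta$ satisfies (i) and (iii), and it
is an eigenvector of the symmetric functions of the $y_i$. Its leading monomial
$z_1^{r-1}z_2^{r-2}\cdots$ gives the spectrum $q^{r-i}t^{i-(r+1)/2}=\mu_{r-i}$. Thus (ii)
holds as well.

\begin{lemma}\label{lem:unique}
If a nonzero vector $c$ in an $\sH$-module satisfies \textup{(i)--(iii)}, then there is an
isomorphism $\sS\to\sH c$ with $\delta\mapsto c$.
\end{lemma}

\begin{proof}
Let $V$ be the module generated by a vector $v$ subject only to (i) and (ii). We show that
the kernel $V'$ of $V\to\sH c$ does not depend on $c$. Applying this also to $\delta$ proves
the lemma.

By the PBW theorem, $V=\Pol\otimes V_0$, where $V_0=K[y_1^{\pm1},\dots,y_r^{\pm1}]v$ has
dimension $r!$. No ratio $\mu_i/\mu_j$ with $i\neq j$ equals $1$ or $t^{\pm1}$. So $V_0$ is an
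irreducible principal series module, and $V$ is induced from the character $\mu$ of the
$y_i$. Moreover $\mu_i/\mu_j\notin q^{\Z}$ for $i\neq j$. The theory of
intertwiners~\cite[Section~3.6]{Ch05},~\cite{SuV} then gives the following description.

The module $V$ is a direct sum of weight lines. They are indexed by the orderings of the
tuples $(q^{n_j}\mu_j)_j$, $n\in\Z^r$, that is, by extended alcoves. Each line is the image
of the line of $\mu$ under the intertwiners along a minimal gallery. The intertwiner of
length zero is invertible. It is
$\Phi=x_r\omega=\sigma_{r-1}\cdots\sigma_1xy$, and it sends a weight $(m_1,\dots,m_r)$ to
$(m_2,\dots,m_r,qm_1)$. The intertwiner across a wall is invertible unless the corresponding
ratio equals $t^{\pm1}$.

In our case there are exactly $r-1$ exceptional walls, given by $q\mu_j/\mu_{j+1}=t$ for
$0\leq j\leq r-2$. They cut the set of alcoves into convex regions, and every submodule is
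the sum of the lines in a union of regions. Let $R$ be the region of $\mu$. It contains all
orderings of $\mu$. Let $R_j$ be the region separated from $R$ by the $j$-th wall alone.
Since $c\neq0$, the kernel $V'$ contains no line from $R$.

Write $v=\sum_jv_j$ with $yv_j=\mu_jv_j$. Each $v_j$ is nonzero and fixed by $e'$. Put
$n_j=exv_j$. Since
$\sigma_{i-1}\cdots\sigma_1x=x_i\sigma_{i-1}^{-1}\cdots\sigma_1^{-1}$, the coefficient of
$x_1$ in $n_j\in\Pol\otimes V_0$ is a nonzero multiple of $v_j$. Thus $n_j\neq0$. Also, $n_j$
is a multiple of $e\Phi v_j$. So its weights are orderings of the tuple obtained from $\mu$
by replacing $\mu_j$ with $q\mu_j$. These orderings lie in $R$ if $j=r-1$, and in $R\cup R_j$
otherwise.

The vectors $exy^iv=\sum_j\mu_j^in_j$, $i\ll0$, span the same space as the $n_j$. The $n_j$
have disjoint sets of weights. By (iii), at most one of them lies outside $V'$, and
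$n_{r-1}$ does. Hence $n_j\in V'$ for $j\leq r-2$, and $V'$ contains every region $R_j$. A
minimal gallery that leaves $R$ first enters some $R_j$. Therefore $V'$ is the sum of all
weight lines outside $R$.
\end{proof}

We obtain a pairing of $\sS$ with $\Pol$ such that
\begin{equation}\label{eq:pairing}
 (\delta,f)=c(f),\qquad(h\ell,f)=(\ell,\theta(h)f)\quad(h\in\sH).
\end{equation}

\section{Quantum curve}\label{sec:quantum}

\subsection{The module of amplitudes}
Let $\Pi=\prod_{i=1}^r(a\kappa x_i;q)_\infty/(\kappa x_i;q)_\infty\in\Pol[[\kappa]]$. Define
$\varphi(\ell)=(\ell,\Pi)$ and extend $\varphi$ linearly over $K[\kappa^{\pm1}]$. In
infinitely many variables, the Macdonald scalar product with $\Pi|_{\kappa=1}$ is
$\varepsilon$. Hence
\begin{equation}
 \varphi(\delta)=\psi(\kappa^r).
\end{equation}
The series $\Pi$ is symmetric, so $\tau y^{-1}\Pi=\omega^{-1}\Pi$. This gives
$\tau(1-\kappa x/q)y^{-1}\Pi=(1-a\kappa x/q)\Pi$. Multiply by $x^{-1}$ and
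use~\eqref{eq:theta} and~\eqref{eq:pairing}. We find that $\varphi$ vanishes on the images of
the $\sigma_i-t^{1/2}$ and on the image of
\begin{equation}\label{eq:D}
 D=(\tau\sM-1)\sL-q^{-1}\kappa(\tau\sM-a).
\end{equation}

Let $\cO$ be the localization of $\C(a)[q^{1/2r},t^{1/2}]$ at the point
$q^{1/2r}=t^{1/2}=1$, and let $\fm$ be its maximal ideal. We say ``at $q=1$'' for the
specialization $q^{1/2r}=1$. Let $\sS_\cO$, $\sS^+$, $\sS^-$ be the rings of Laurent
polynomials in the $z_i$, of polynomials in the $z_i$, and of polynomials in the $z_i^{-1}$,
all with coefficients in $\cO$. Then $\varphi$ induces a map $\cM\to K((\kappa))$, where
\begin{equation}
 \cM=\sS_\cO[\kappa^{\pm1}]\Big/
 \Big(\sum_i(\sigma_i-t^{1/2})\sS_\cO[\kappa^{\pm1}]+D\,\sS_\cO[\kappa^{\pm1}]\Big).
\end{equation}
Modulo $\fm$, the elements $\sigma_i$, $y$, $\sM$, $\sL$ act on $\sS_\cO$ as $-s_i$, $1$,
$z_1^r$, $z_1^s$. Put $w=(-1)^{r-1}z_1\cdots z_r$. Let $B$ be the set of the $d$ monomials
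$z_1^{n_1}\cdots z_r^{n_r}$ with $r+s>n_1>\dots>n_r\geq0$.

\begin{lemma}\label{lem:span}
For every $n\in\Z$, the following inclusions hold in $\cM$:
\begin{equation}\label{eq:span}
 w^n\sS^+\subset\cO[\kappa]\,w^nB,\qquad
 w^{n+r+s-1}\sS^-\subset\cO[\kappa^{-1}]\,w^nB .
\end{equation}
The set $B$ generates $\cM$ over $\cO[\kappa^{\pm1}]$. The quotients of $\sS^+$ and of
$\sS_\cO$ by the images of the $\sigma_i-t^{1/2}$ and of $\tau\sM-1$ are generated by
$\delta$ over $\cO$.
\end{lemma}

\begin{proof}
The operators $\sigma_i$, $x$, $y^{\pm1}$ preserve $w^n\sS^+$, and each graded piece of
$w^n\sS^+$ is a finite $\cO$-module. Modulo $\fm$, such a piece is spanned by elements of
$w^nB$ together with the images of the $s_i+1$ and of $z_1^{r+s}$. By Nakayama's lemma, every
homogeneous $\ell\in w^n\sS^+$ can be written as
\[
 \ell=b+\sum_i(\sigma_i-t^{1/2})\ell_i+\tau\sM\sL\ell',\qquad
 b\in\cO w^nB,\quad\ell_i,\ell'\in w^n\sS^+,
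\]
with homogeneous terms. In $\cM$ the last term equals
$\sL\ell'+q^{-1}\kappa(\tau\sM-a)\ell'$, which has smaller degree in $z$. Induction gives the
first inclusion.

Apply $g$ to~\eqref{eq:comm}. This gives $\sM\sL^{-1}\sM^{-1}=q\sL^{-1}J$, and therefore
\[
 \frac q{a\kappa}D(\sM\sL)^{-1}
 =(\sM\sL)^{-1}-\frac{q\tau}a\sL^{-1}J+\frac q{a\kappa}(\tau-\sM^{-1}).
\]
All terms preserve $w^{n+r+s-1}\sS^-$, and the first one has the lowest degree. The same
argument now gives the second inclusion.

By~\eqref{eq:span}, the $\cO[\kappa^{\pm1}]$-span of $w^nB$ contains $w^{n\pm1}B$. So it is
independent of $n$, and it equals $\cM$. For the last claim, repeat the proof with
$\tau\sM-1$ in place of $D$ and $r$ in place of $r+s$. Then $B$ is a single monomial, and
$\delta$ is $r!$ times this monomial modulo $\fm$ and the relations.
\end{proof}

In particular $(\ell,1)\in\cO$ for $\ell\in\sS_\cO$. Indeed, the functional
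$\ell\mapsto(\ell,1)$ vanishes on the images of the $\sigma_i-t^{1/2}$ and of $\tau\sM-1$,
and it sends $\delta$ to $1$.

\subsection{The shift operator}
We let $\hY$ act on $K((\kappa))$ by $\kappa\mapsto q^{1/r}\kappa$.

\begin{lemma}\label{lem:shift}
For homogeneous $\ell\in\sS$ we have $\varphi(w\ell)=q^{j/r}\,\hY^{-1}\varphi(\ell)$, where
the integer $j$ depends only on $\deg\ell$.
\end{lemma}

\begin{proof}
Let $G=\theta(x_{[r]})\,q^{\deg/r}$, an operator on $\Pol$. By~\eqref{eq:minuscule},
$\theta(x_{[r]})$ is a power of $q$ times $x_{[r]}^\alpha y_{[r]}^{-\beta}$. So conjugation by
$G$ multiplies an element of $\sH$ of bidegree $(n,m)$ by $q^{-\alpha m-\beta n+n/r}$. It
fixes the $\sigma_i$ and $\theta(y)$, and it multiplies $\theta(x)$ by $q^{\alpha/r}$. Hence
$c\circ G$ also satisfies (i)--(iii).

By Lemma~\ref{lem:unique}, $c\circ G$ is the image of $\delta$ under a homomorphism
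$\sS\to\Pol^*$. Since $\Pol=\sH\cdot1$, such a homomorphism is determined by evaluation at
$1\in\Pol$. By the last claim of Lemma~\ref{lem:span}, it is unique up to a scalar. So
$c\circ G=\eta c$, where $\eta=(z_1\cdots z_r\delta,1)\in\cO$.

Modulo $\fm$, the functional $\ell\mapsto(\ell,1)$ factors through
$\bigwedge^r\big(\C(a)[z]/(z^r-1)\big)$. There $z_1\cdots z_r$ acts by $(-1)^{r-1}$, so
$\eta\equiv(-1)^{r-1}$. On the other hand, $G^r$ is a power of $q$ times $\Xi^\alpha$, so
$\eta^r\in q^{\Z}$. Thus $(-1)^{r-1}\eta$ is a power of $q^{1/r}$.

Finally, write $\ell=h\delta$ with $h$ of degree $n$ in $x$. Then
\[
 (z_1\cdots z_r\ell,f)=c\big(\theta(h)Gq^{-\deg/r}f\big)
 =\eta\,q^{-\alpha n/r}\,(\ell,q^{-\deg/r}f).
\]
Take $f=\Pi$.
\end{proof}

\subsection{The unrefined point}
The reduction of $\cM$ modulo $\fm$ is
\begin{equation}\label{eq:reduction}
 \overline{\cM}={\bigwedge}^r\Big(\C(a)[\kappa^{\pm1}][z]\big/
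 \big(z^s(z^r-1)-\kappa(z^r-a)\big)\Big).
\end{equation}
Let $\zeta_1,\dots,\zeta_{r+s}$ be the roots of the polynomial in~\eqref{eq:reduction}. They
are distinct. The eigenvalues of $w^{-1}$ on $\overline{\cM}$ are
$c_I=(-1)^{r-1}\prod_{i\in I}\zeta_i^{-1}$, where $I$ runs over the subsets of cardinality
$r$. Put $F_0=X^\nu\prod_I(Y-c_I)$.

\begin{theorem}[{\cite[Theorem~2.1, Proposition~2.4, Theorem~3.3]{HS}}]\label{thm:HS}
$F_0$ is an irreducible polynomial in $X,Y$ over $\C(a)$, of degree $\nu$ in $X$ and $d$ in
$Y$. Up to a constant factor it is the augmentation polynomial of the $(r,s)$ torus knot,
written in the variables $Q=a^{-1}$, $\tilde X=Q^{s/2-r}X$, $\tilde Y=Y$ of~\cite{HS}.
\end{theorem}

To match the notation, note that the numbers $Q^{1/2}\zeta_i^r$ are the roots of
$z^s(1-Q^{-1/2}z)^r-\tilde X(1-Q^{1/2}z)^r$. The function attached in~\cite{HS} to the
complement of $I$ has the same $r$-th and $s$-th powers as $c_I$, and so it equals $c_I$.

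The $c_I$ are thus distinct. The component of $\delta$ in the eigenspace labeled by $I$ is a
nonzero Vandermonde determinant. Consequently,
\begin{equation}\label{eq:cyclic}
 \delta\ \text{is a cyclic vector for}\ w^{-1}\ \text{on}\
 \C(a,\kappa)\otimes\overline{\cM}.
\end{equation}

For a variable $T$, let $\cO_T$ be the localization of $\cO[T]$ at the ideal $\fm[T]$. It is
a local ring with residue field $\C(a,T)$.

\begin{lemma}\label{lem:gauss}
Consider a monic operator in $\cO_X[\hY]$ or in $\cO_{\hY}[X]$ whose reduction is $F_0$ up to
a factor from the residue field. It is irreducible in $K(X)[\hY]$ or in $K(\hY)[X]$,
respectively.
\end{lemma}

\begin{proof}
The $\fm$-adic order is a discrete valuation on $K$, with residue field purely
transcendental over $\C(a)$. Extend it to operators by taking the minimum over the
coefficients. Since $q\equiv1$, this extension is multiplicative. A factorization into monic
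operators therefore reduces to a factorization of $F_0$. But $F_0$ remains irreducible over a
purely transcendental extension.
\end{proof}

\subsection{The equation for the wave function}

\begin{proposition}\label{prop:wave}
The minimal monic operator annihilating $\psi$ lies in $\cO_X[\hY]$, has order $d$, and
reduces to $X^{-\nu}F_0$. The module $\cM$ is free with basis $B$, and $\varphi$ is injective
on it.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, Equation~\eqref{eq:cyclic}, and Nakayama's lemma, the elements
$w^{-j}\delta$, $0\leq j<d$, generate $\cO_\kappa\otimes\cM$. Express $w^{-d}\delta$ through
them and apply $\varphi$. By Lemma~\ref{lem:shift} we get a monic operator of order $d$ in
$\cO_\kappa[\hY]$ that annihilates $\psi$ and reduces to $X^{-\nu}F_0$. Average it over the
multiplications of $\kappa$ by $r$-th roots of unity. The result lies in $\cO_X[\hY]$ and has
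the same properties. It is irreducible by Lemma~\ref{lem:gauss}, and $\psi\neq0$, so it is
minimal.

The series $\hY^j\psi$, $0\leq j<d$, are thus linearly independent over $K(X)$, and hence
over $K(\kappa)$. So $\varphi(\cM)$ has rank $d$. Since $\cM$ has $d$ generators, it is free
and $\varphi$ is injective.
\end{proof}

We identify $\cM$ with its image. By Lemma~\ref{lem:shift}, $\hY$ acts bijectively on $\cM$.
At $q=1$ it acts as $w^{-1}$.

\subsection{The recurrence in the color}
We now exchange the roles of $X$ and $\hY$.

\begin{lemma}\label{lem:finite}
The $\cO_{\hY}$-module $\cM_Y=\cO_{\hY}\otimes_{\cO[\hY]}\cM$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\cM_\infty=\cO[\kappa^{-1}]B$ and $\cM_0=\kappa^{-n_0}\cO[\kappa]B$.
By~\eqref{eq:span} and Lemma~\ref{lem:shift},
\[
 \hY\cM_\infty\subset\cM_\infty,\qquad\hY^{-1}\cM_0\subset\cM_0 .
\]
The lattice $\hY\cM_\infty$ contains $\kappa^{-n}\cM_\infty$ for some $n$. So we can choose
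$n_0$ with $\cM_0+\hY\cM_\infty=\cM$. The $\cO$-module $\cM'=\cM_0\cap\cM_\infty$ is finitely
generated. We claim that
\begin{equation}\label{eq:claim}
 \cM_\infty\cap\hY^n\cM_0\subset\sum_{j=0}^n\hY^j\cM'\qquad(n\geq0).
\end{equation}
This is clear for $n=0$. For $n>0$, write an element of the left-hand side as $f_0+\hY f_1$,
with $f_0\in\cM_0$ and $f_1\in\cM_\infty$. Then $f_0\in\cM'$ and
$f_1\in\cM_\infty\cap\hY^{n-1}\cM_0$, and the claim follows by induction.

Let $f\in\cM$. Its class modulo $\cM_\infty$ lies in some $\kappa^n\cM_\infty/\cM_\infty$,
which is a finite $\cO$-module preserved by $\hY$. By the Cayley--Hamilton theorem,
$h_1(\hY)f\in\cM_\infty$ for a monic $h_1\in\cO[T]$. In the same way,
$h_2(\hY^{-1})f\in\cM_0$ for a monic $h_2$. The polynomial
$h(T)=h_1(T)\,T^{\deg h_2}h_2(T^{-1})$ is nonzero modulo $\fm$, so it is a unit of $\cO_T$.
Moreover, $h(\hY)f$ lies in the left-hand side of~\eqref{eq:claim} with
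$n=\deg h_1+\deg h_2$. Hence $\cM'$ generates $\cM_Y$.
\end{proof}

\begin{proposition}\label{prop:color}
The minimal recurrence~\eqref{eq:rec} has order $\nu$ and coefficients in $\cO_Y$.
\end{proposition}

\begin{proof}
By~\eqref{eq:cyclic}, the submodule
$\C(a)[\kappa^{\pm1},Y]\,\delta\simeq\C(a)[\kappa^{\pm1},Y]/(F_0)$ has finite codimension
over $\C(a)$ in $\overline{\cM}$. Hence
\[
 \cM_Y/\fm\cM_Y\simeq\C(a,Y)[\kappa]\big/\big(F_0(\kappa^r,Y)\big).
\]
By Lemma~\ref{lem:finite} and Nakayama's lemma, the elements $\kappa^j\psi$,
$0\leq j<r\nu$, generate $\cM_Y$. Express $\kappa^{r\nu}\psi$ through them, clear
denominators, and keep the powers of $\kappa$ divisible by $r$. We obtain a monic operator of
order $\nu$ in $\cO_{\hY}[X]$ that annihilates $\psi$ in $\cM_Y$ and reduces to $F_0$ up to a
factor from $\C(a,Y)$. Taking the coefficient of $X^k$ gives a recurrence~\eqref{eq:rec}.

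This operator is irreducible by Lemma~\ref{lem:gauss}. So it is minimal unless
$\overline{\cP}_k=0$ for all large $k$. In that case $\psi$ would be a polynomial and would
satisfy a difference equation of first order. This contradicts Proposition~\ref{prop:wave},
because $d\geq2$.
\end{proof}

\section{Classical limit}\label{sec:classical}

In this section $q=1$, unless stated otherwise. Let $\cO'$ be the corresponding quotient of
$\cO$. We keep the notation $\cM$, $\sS_\cO$, $\sS^+$ for the specialized modules, and we
write $Y=w^{-1}$.

\subsection{The companion matrix}

\begin{proposition}\label{prop:companion}
The module $\cM$ is free of rank one over the quotient of
$\cO'[\kappa^{\pm1},Y^{\pm1},b_1,\dots,b_{r-1}]$ by Equations~\eqref{eq:aug}, with generator
$\delta$.
\end{proposition}

\begin{proof}
At $q=1$ the symmetric functions of the $z_i$ commute with the action of $\sH$. Define $b_j$
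by
\[
 \prod_{i=1}^r(z-z_i)=z^r-\sum_{j=1}^{r-1}b_jz^j-Y^{-1}.
\]
The ring of symmetric Laurent polynomials is then $Z=\cO'[Y^{\pm1},b_1,\dots,b_{r-1}]$. The
operator $D$ commutes with $e'$, and $e=ee'$. Hence $\cM$ is the quotient of
$e\sS_\cO[\kappa^{\pm1}]=Z[\kappa^{\pm1}]\delta$ by $eD\,e'\sS_\cO[\kappa^{\pm1}]$. It
remains to compute $x$, $y$, and $e$ on $e'\sS_\cO$.

By~\eqref{eq:delta} for $r-1$ variables, $e'\sS_\cO$ is free over $Z$ with basis
\[
 \beta_j=z_1^{j-1}\prod_{2\leq i<k}(z_i-tz_k),\qquad0\leq j<r .
\]
In this basis $x$ is the companion matrix in~\eqref{eq:matrices}. For $j\geq1$, $e\beta_j$ is
a spherical polynomial of degree less than $\deg\delta$, so it is zero. Therefore $e\beta_0$
generates $Z\delta$, and $e$ is the first coordinate up to a unit.

For $r=1$ we have $y=1$. Let $r\geq2$. The Jucys--Murphy element $J$ acts by $t^{-1}$ on the
$e'$-invariant vectors annihilated by $e$, since these generate copies of the representation
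$(r-1,1)$ of the finite Hecke algebra. So $J\beta_j=t^{-1}\beta_j$ for $j\geq1$. The vector
$\beta_1$ spans the part of lowest degree in $e'\sS^+$, so it is an eigenvector of $y$. For
$0\leq j\leq r-2$, the relation $yx=Jxy$ shows that $y\beta_j=m\beta_j$ if and only if
$y\beta_{j+1}=t^{-1}m\beta_{j+1}$. Hence $y\beta_j=m_0t^{-j}\beta_j$ for all $j$.

At $q=1$ the symmetric functions of the $y_i$ commute with the $\sigma_i$, the $y_i$, and
$\Phi$, so they are central. They act on $1\in\sS_\cO$ with spectrum
$\tau,\tau t^{-1},\dots,\tau t^{1-r}$. Every eigenvalue of $y$ belongs to this set, so
$m_0=\tau$. Thus $x$ and $y$ act by the matrices~\eqref{eq:matrices}, and the elements
$eD\beta_j$ are the entries of~\eqref{eq:aug}, up to a common unit of $Z$, times $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:wave} and~\ref{prop:companion}, $\cR$ is free of rank $d$, and
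$1,Y,\dots,Y^{d-1}$ is a basis of $\cR$ over $\C(a,t^{1/2},\kappa)$. The classical limit of
the operator in Proposition~\ref{prop:wave} is monic of degree $d$ and vanishes in $\cR$.
Hence it equals $\chi$. This proves (3). It also shows that $\chi$ depends on $\kappa$ only
through $X$, and that $\chi|_{t=1}=X^{-\nu}F_0$. In particular, $\chi$ is irreducible over
$\C(a,t^{1/2},X)$.

Since $\hY$ preserves $\cM_\infty$, the coefficients of $\chi$ lie in $\cO'[X^{-1}]$. Let $n$
be the least integer such that $X^n\chi$ is a polynomial. Then $X^n\chi$ is irreducible and
has degree $n$ in $X$. Setting $t=1$ gives $n\geq\nu$. Now clear denominators in the
classical limit of the recurrence of Proposition~\ref{prop:color}. The result is a polynomial
of degree $\nu$ in $X$ that vanishes in $\cR$, so it is divisible by $X^n\chi$. Hence
$n=\nu$, and the quotient depends only on $Y$. This proves (1) and (2). Finally
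$F|_{t=1}=F_0$, so (4) follows from Theorem~\ref{thm:HS}. \qed

\subsection{Proof of Corollary~\ref{cor:one}}
For general $q$, let $\mathbf v\in K[[\kappa]]^d$ be the vector with entries $\varphi(b)$,
$b\in B$. By~\eqref{eq:span} and Lemma~\ref{lem:shift},
\[
 \hY^{-1}\mathbf v=A(\kappa)\mathbf v,\qquad\psi=\mathbf n(\kappa)\mathbf v,
\]
where the matrix $A$ and the row $\mathbf n$ have entries in $\cO[\kappa]$. Moreover,
$\mathbf v(0)\in\cO^d$, $A(0)\mathbf v(0)=\mathbf v(0)$, and $\mathbf n(0)\mathbf v(0)=1$.

Set $q=1$. Then $A(0)$ describes the action of $w$ on $\cO'[\kappa]B/\kappa\cO'[\kappa]B$.
This is a quotient of $\sS^+$ in which $(\tau\sM-1)\sL\sS^+$ and all
$(\sigma_i-t^{1/2})\sS^+$ vanish. We have $w^s\sS^+\subset\sL\sS^+$, and $w$ commutes with
$\sM$. So $w^s$ annihilates the image of $(\tau\sM-1)\sS^+$. By the last claim of
Lemma~\ref{lem:span}, $A(0)^s$ has rank at most one. Hence $\det(1-YA(0))=1-Y$. Since
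$\det A$ is a unit of $\cO'[\kappa^{\pm1}]$ and $X$ does not divide $F$, we get
\begin{equation}\label{eq:edge}
 F=f_0\det(1-YA)=f_0(1-Y)+f_1(Y)X+O(X^2)
\end{equation}
with a nonzero constant $f_0$.

Return to general $q$. Put $\mathbf u=\mathbf v/\psi=\sum_j\mathbf u_j\kappa^j$ and
$\rho=\psi(X/q)/\psi(X)=\sum_j\rho_j\kappa^j$. Then
$A\mathbf u=\rho\,\hY^{-1}\mathbf u$ and $\mathbf n\mathbf u=1$. At order $j\geq1$ these
equations express
\[
 \big((A(0)-q^{-j/r})\mathbf u_j-\rho_j\mathbf u_0,\ \mathbf n(0)\mathbf u_j\big)
\]
as a polynomial over $\cO$ in the earlier coefficients. This linear map of
$(\mathbf u_j,\rho_j)$ is invertible modulo $\fm$, because $1$ is a simple eigenvalue of
$A(0)$. By induction, $\mathbf u$ and $\rho$ have coefficients in $\cO$. At $q=1$ the series
$\rho$ is an eigenvalue of $A$. So $Y(X)=\rho^{-1}|_{q=1}$ exists and is a root of $F$.

By definition, $Y(X)=1-(1-a)\cP_1|_{q=1}X+O(X^2)$. Equation~\eqref{eq:edge} then gives
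$f_1(1)=-f_0(1-a)\cP_1|_{q=1}$. After the substitution~\eqref{eq:lambda}, only the first two
terms of~\eqref{eq:edge} contribute to $\lambda^\nu F/(1-Y)$ at $Y=1$. They give
$f_0\lambda^{\nu-1}(\lambda-\cP_1|_{q=1})$. \qed

\subsection{The trefoil}
For $(r,s)=(2,3)$ we have $\sM=xyx$ and $\sL=yx^2yx$. With $w=Y^{-1}$ and $b=b_1$,
Equations~\eqref{eq:aug} are equivalent to
\[
 w^3b=\kappa(tw^2-atw-ab^2),\qquad w^2(tw-t+b^2)=a\kappa b .
\]
Eliminating $b$ gives
\[
 a^4F=1-Y+XY^3\big(t-aY+2a(a-t)Y^2-a^2Y^3+a^2tY^4\big)-a^3X^2Y^9(1-aY).
\]
This is the super-$A$-polynomial of the trefoil found in~\cite{FGS}. Their variables
$\mathbf a,\mathbf t,\mathbf x,\mathbf y$ are related to ours by
$a^{-1}=-\mathbf a\mathbf t^3$, $t^{-1}=\mathbf t^2$, $Y^{-1}=\mathbf x$, and
$\mathbf y=\mathbf a\lambda/(atY^6)$. Corollary~\ref{cor:one} gives
$\cP_1|_{q=1}=a+at-t$.

\end{document}
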